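\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\parskip=\medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}

\newcommand{\calL}{\mathcal{L}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\re}{Re}

\title[Iterated $q$-log-concavity]{Iterated $q$-Log-Concavity\\ along the Columns of the Gaussian Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The operator $\calL$ sends a sequence $(a_n)$ to $(a_n^2-a_{n-1}a_{n+1})$. McNamara and Sagan conjectured that when it is applied repeatedly to a column $a_n=\gauss{n+k}{k}$ of Gaussian polynomials, no negative coefficient ever appears. This is known for $k\le 2$, for the first three iterates, and after setting $q=1$.

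We prove that for each $k$ there is a constant $C_k$ such that, for every $r$, the $r$th iterate has nonnegative coefficients at all positions $n\ge C_kr$. The proof rests on a formula for the iterates whose ingredients obey a subtraction-free quadratic recurrence. The conjecture remains open for $n<C_kr$.
\end{abstract}

\maketitle

\section{Introduction}

A nonnegative sequence is log-concave exactly when its image under $\calL:(a_n)\mapsto(a_n^2-a_{n-1}a_{n+1})$ is nonnegative. Iterates of this map were studied by Craven and Csordas~\cite{CC02}, and Boros and Moll~\cite{BM04} called a sequence \emph{infinitely log-concave} if all its iterates are nonnegative. Br\"and\'en~\cite{Br11} proved this property for the rows of Pascal's triangle, and Br\"and\'en and Chasse~\cite{BC15} proved it for the columns. More recently, Liu and Mao~\cite{LM26} and Xie, Zhang and Zhang~\cite{XZZ26} have used complex analysis to treat further sequences of real numbers.

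McNamara and Sagan~\cite{MS10} raised the same question for sequences of polynomials in $q$, with nonnegativity read coefficient by coefficient. Here the answers are more delicate. They showed that the rows of the triangle of Gaussian polynomials fail at the second iterate, yet conjectured that the columns never fail~\cite[Conj.~5.3]{MS10}. They verified this for the columns $k\le2$. Every column is a specialization of the sequence of complete symmetric functions, whose first three iterates are Schur positive, so the conjecture also holds for three iterations. That argument cannot go further, since the fourth iterate of the complete symmetric functions is not even monomial positive~\cite[\S6]{MS10}. We know of no earlier general coefficientwise result for $k\ge3$ past the third iterate.

Our main result (Theorem~\ref{thm:main}) covers every column and every number $r$ of iterations, leaving out only the first $O_k(r)$ entries of the $r$th iterate. We do not prove the full conjecture. Note that the $r$th iterate at position $n$ involves the entries $a_{n-r},\dots,a_{n+r}$. So, up to a constant factor, the positions left out are those that feel the top of the column.

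Real-rootedness and the numerical estimates cited above control the values of a polynomial and not its coefficients. To reach coefficients we write each iterate as an explicit product times an alternating sum (Theorem~\ref{thm:formula}). Near the two ends of the polynomial, an injection on pairs of indices shows that each negative term of this sum is absorbed by the term before it. In the middle we apply the saddle-point method, with estimates that are uniform in $r$.

Section~\ref{sec:defs} contains the definitions, the two theorems, and their first consequences. The proofs occupy Section~\ref{sec:proofs}. Section~\ref{sec:connect} compares our methods with earlier ones and describes what is left to do.

\section{Definitions and main result}\label{sec:defs}

\subsection{Definition of iterated $q$-log-concavity}

For Laurent series $f,g$ in $q$ we write $f\preceq g$ if all coefficients of $g-f$ are nonnegative. We write $[q^m]f$ for a coefficient and $\val f$ for the lowest exponent in $f$, and we set $[b]=1+q+\dots+q^{b-1}$.

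\begin{defn}
Fix $k\in\NN$. The \textbf{$k$th Gaussian column} is the sequence
\[
a_n=\gauss{n+k}{k}=\prod_{\sigma=1}^k\frac{1-q^{n+\sigma}}{1-q^\sigma}\qquad(n\ge0).
\]
For any sequence $(b_n)_{n\ge0}$ put $(\calL b)_n=b_n^2-b_{n-1}b_{n+1}$, where $b_{-1}=0$.
\end{defn}

\begin{conjecture}[{\cite[Conj.~5.3]{MS10}}]\label{conj}
We have $(\calL^ra)_n\succeq0$ for all $k,r,n\ge0$.
\end{conjecture}

\begin{eg}
For $k=3$ the entry $a_1=1+q+q^2+q^3$ evolves as follows:
\[
(\calL a)_1=q+q^2+2q^3+q^4+q^5,\qquad (\calL^2a)_1=q^3[4]^2,\qquad (\calL^3a)_1=2q^7+5q^8+\cdots.
\]
The lowest terms cancel at each of these steps. Cancellation of this kind is what prevents a simple comparison of $b_n^2$ with a multiple of $b_{n-1}b_{n+1}$.
\end{eg}

\subsection{Our main result: positivity beyond a linear threshold}

\begin{theorem}\label{thm:main}
For every $k\ge0$ there is a constant $C_k$ such that
\[
(\calL^ra)_n\succeq0\qquad\text{for all $r\ge1$ and all $n\ge C_kr$.}
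\]
\end{theorem}

The cases $k\le2$ and $r\le3$ are in \cite[Prop.~5.4 and \S6]{MS10}. From now on $k\ge3$ is fixed. The proof uses the following description of the iterates.

\begin{defn}\label{def:p}
1) Let $S$ be the multiset consisting of $1,\dots,k$ together with the numbers $i+j-1$ for $1\le i\le3$ and $1\le j\le k-2$. It has $4k-6$ elements, exactly two of which equal $1$.

2) For $r\ge2$ put $d_r=2^r(k-2)+2$ and
\[
g_r=\frac1{(1-q)^2}\prod_{\sigma\in S,\ \sigma\ge2}\frac1{(1-q^\sigma)^{2^{r-2}}},\qquad
W_r=(q^{-1}+3+q)^{r-2}\sum_{\sigma\in S}q^\sigma .
\]

3) Define $p_{r,\gamma}\in\NN[q,q^{-1}]$, for $\gamma\ge 0$, by $\sum_\gamma p_{2,\gamma}z^\gamma=\prod_{\sigma\in S}(1+q^\sigma z)$ and
\begin{equation}\label{eq:rec}
p_{r+1,\gamma}=\sum_{\substack{0\le\alpha<\beta\\ \alpha+\beta=\gamma+1}}q^{\alpha-\beta}[\beta-\alpha]^2\,p_{r,\alpha}\,p_{r,\beta}.
\end{equation}

4) Set $G_r(z)=\sum_\gamma p_{r,\gamma}(-z)^\gamma$, $F_r(z)=g_rG_r(z)$, and $P_{r,n}(q)=F_r(q^n)$.
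\end{defn}

\begin{theorem}\label{thm:formula}
Let $r\ge2$.

\textbf{(a)} For all $n\ge0$ we have $(\calL^ra)_n=q^{(2^r-1)n}P_{r,n}(q)$.

\textbf{(b)} For all $\gamma\ge0$ we have $p_{r,\gamma+1}\preceq W_r\,p_{r,\gamma}$.
\end{theorem}

\begin{eg}
When $k=3$ we have $S=\{1,1,2,2,3,3\}$, so $P_{2,n}=a_n^2$. Next, $p_{3,0}=q^{-1}p_{2,0}p_{2,1}=2[3]$, and therefore
\[
P_{3,n}=\frac{2}{(1-q)^3(1-q^2)^4(1-q^3)^3}+O(q^n).
\]
\end{eg}

\subsection{Applications}

The first consequence involves no unspecified constant.

\begin{corollary}\label{cor:ends}
If $r\ge2$ and $n\ge r-2$, then the lowest $n-r+3$ coefficients of $P_{r,n}$ agree with those of $g_rp_{r,0}$, and they are strictly positive.
\end{corollary}

\begin{proof}
Since $\val W_r=3-r$, Theorem~\ref{thm:formula}(b) gives
\begin{equation}\label{eq:val}
\val(p_{r,\gamma}q^{n\gamma})\ge\val p_{r,0}+\gamma(n-r+3).
\end{equation}
All coefficients of $g_r$ are positive, and $p_{r,0}\neq0$ by Lemma~\ref{lem:facts}(c) below.
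\end{proof}

McNamara and Sagan state a second form of their conjecture \cite[Conj.~5.5(b)]{MS10} for the quantum binomial coefficients $\tilde a_n=q^{-nk}a_n(q^2)$.

\begin{corollary}
If $n\ge C_kr$, then $(\calL^r\tilde a)_n\succeq0$.
\end{corollary}

\begin{proof}
We have $(\calL^r\tilde a)_n=q^{-2^rnk}(\calL^ra)_n(q^2)$.
\end{proof}

\section{Proof of main theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:formula}}

Define an operator on functions of $z$ by
\[
(TF)(z)=\frac{F(z)^2-F(qz)F(z/q)}{z}.
\]
If $F$ vanishes at $q^{-1}$ and $q^{-2}$, then so does $TF$. In that case $\calL$ sends the sequence $q^{cn}F(q^n)$ to $q^{(2c+1)n}(TF)(q^n)$. It therefore suffices for (a) to treat $r=2$ and to show that $F_{r+1}=TF_r$.

We have $a_n=h_n(1,q,\dots,q^k)$. Dodgson condensation applied to a $3\times3$ Jacobi--Trudi determinant gives
\[
(\calL^2a)_n=a_n\,s_{(n,n,n)}(1,q,\dots,q^k);
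\]
see \cite[\S6]{MS10}, or \cite{FK01} for a proof by non-intersecting lattice paths. By MacMahon's formula \cite[\S7.21]{St99},
\[
s_{(n,n,n)}(1,q,\dots,q^k)=q^{3n}\prod_{i=1}^3\prod_{j=1}^{k-2}\frac{1-q^{n+i+j-1}}{1-q^{i+j-1}}.
\]
This is the case $r=2$. For any $F=\sum f_\alpha(-z)^\alpha$, combining the terms $(\alpha,\beta)$ and $(\beta,\alpha)$ yields
\[
TF=(1-q)^2\sum_{\alpha<\beta}q^{\alpha-\beta}[\beta-\alpha]^2f_\alpha f_\beta\,(-z)^{\alpha+\beta-1}.
\]
Since $g_{r+1}=(1-q)^2g_r^2$, we get $F_{r+1}=TF_r$.

For $r=2$, part (b) is the inequality $e_{\gamma+1}\preceq e_1e_\gamma$ for elementary symmetric functions. For the inductive step put $\kappa_b=q^{-b}[b]^2$. Then $\kappa_1\preceq\kappa_2$, and $\kappa_b\preceq(q^{-1}+2+q)\kappa_{b-1}$ for $b\ge2$. Consider the pairs $(\alpha,\beta)$ in the sum \eqref{eq:rec} for $p_{r+1,\gamma+1}$. Those with $\beta-\alpha\ge2$ inject into the pairs for $p_{r+1,\gamma}$ by $(\alpha,\beta)\mapsto(\alpha,\beta-1)$. Their total is thus $\preceq(q^{-1}+2+q)W_r\,p_{r+1,\gamma}$. At most one pair has $\beta=\alpha+1$. It has $\alpha\ge1$, and comparison with $(\alpha-1,\beta)$ shows that its term is $\preceq W_r\,p_{r+1,\gamma}$. Adding the two bounds proves (b). \qed

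\begin{lemma}\label{lem:facts}
Let $r\ge2$.

\textbf{(a)} The coefficients of the Laurent polynomial $P_{r,n}$ are symmetric about the exponent $nd_r/2$.

\textbf{(b)} The function $g_r$ has a pole of order $d_r$ at $q=1$. Its other poles are roots of unity and have order at most $d_r-2-2^{r-2}$.

\textbf{(c)} The polynomial $G_r$ has degree at most $d_r$ in $z$ and vanishes to order at least $d_r$ at $(z,q)=(1,1)$. At $q=1$ it is a positive multiple of $(1-z)^{d_r}$.
\end{lemma}

\begin{proof}
(a) The polynomial $a_n$ is symmetric about $nk/2$, so $(\calL^ra)_n$ is symmetric about $2^{r-1}nk$. Now apply Theorem~\ref{thm:formula}(a).

(b) An integer $b\ge2$ divides at most $k/2+3(k-2)/2=2k-3$ elements of $S$. Moreover $d_r-2-(2k-3)2^{r-2}=(2k-5)2^{r-2}$.

(c) All three claims hold for $r=2$, and $d_{r+1}=2d_r-2$. The degree bound follows from \eqref{eq:rec}, and the order of vanishing from $G_{r+1}=TG_r/(1-q)^2$. At $q=1$ the recurrence becomes $G\mapsto\big((\vartheta G)^2-G\,\vartheta^2G\big)/z$, where $\vartheta=z\,d/dz$. This sends $(1-z)^d$ to $d(1-z)^{2d-2}$.
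\end{proof}

\subsection{Special cases: bounded $r$, and the outer coefficients}

\begin{lemma}\label{lem:fixed}
For each fixed $r\ge2$ we have $P_{r,n}\succeq0$ for all large $n$.
\end{lemma}

\begin{proof}
Write $d=d_r$. By symmetry we need only consider $[q^m]P_{r,n}$ for $m\le nd/2$, and Corollary~\ref{cor:ends} handles $m\le n/2$ once $n$ is large. Partial fractions and Lemma~\ref{lem:facts} give a constant $A>0$ such that, for all integers $m$,
\[
[q^m]\,g_rp_{r,\gamma}=A\binom d\gamma m_+^{d-1}+O\big((|m|+1)^{d-2}\big),
\]
where $m_+=\max(m,0)$. Hence for $n/2\le m\le nd/2$,
\[
[q^m]P_{r,n}=An^{d-1}\sum_{\gamma=0}^d(-1)^\gamma\binom d\gamma\Big(\frac mn-\gamma\Big)_+^{d-1}+O(n^{d-2}).
\]
The sum is $(d-1)!$ times the density at $m/n$ of a sum of $d$ independent uniform variables on $[0,1]$. That density is bounded away from $0$ on $[1/2,d/2]$.
\end{proof}

\begin{lemma}\label{lem:outer}
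For every $B>0$ there is $C=C(k,B)$ such that $[q^m]P_{r,n}\ge0$ whenever $r\ge3$, $n\ge Cr$ and $m\le B2^r$.
\end{lemma}

\begin{proof}
Let $E=\sum_{\gamma\text{ even}}p_{r,\gamma}q^{n\gamma}\succeq0$. Theorem~\ref{thm:formula}(b) gives
\[
P_{r,n}\succeq(1-q^nW_r)\,g_r\,E .
\]
From $p_{r+1,0}=q^{-1}p_{r,0}p_{r,1}$ we get $\val p_{r+1,0}\ge2\val p_{r,0}-(r-2)$, and hence $\val p_{r,0}\ge r-1-2^{r-2}$. By \eqref{eq:val}, $\val E\ge-2^r$ for $n\ge r$. So it suffices to show that $(1-q^nW_r)g_r$ has nonnegative coefficients in degrees up to $(B+1)2^r$.

Put $M=2^{r-2}\ge2$ and $\xi=1/(4B+4)$. The series $g_r$ equals $(1-q)^{-1}(1-q^2)^{-M}$ times a nonnegative power series. In $(1-q^2)^{-M}$, the coefficient of $q^{2i}$ is $1+(M-1)/i$ times that of $q^{2i-2}$. This ratio is at least $1+\xi$ when $2i\le(B+1)2^r$. Consequently, for $m\le(B+1)2^r$,
\[
[q^{m-1}]g_r\le[q^m]g_r\qquad\text{and}\qquad(1+\xi)\,[q^{m-2}]g_r\le[q^m]g_r .
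\]
All exponents in $q^nW_r$ exceed $n-r$, and its coefficients sum to $(4k-6)5^{r-2}$. Thus
\[
[q^m]\,q^nW_rg_r\le(4k-6)\,5^{r}(1+\xi)^{-(n-r-1)/2}\,[q^m]g_r .
\]
The factor in front of $[q^m]g_r$ is at most $1$ when $n\ge Cr$.
\end{proof}

\subsection{General case: conventions and a starting estimate}

The rest of this section proves the following statement.

\begin{lemma}\label{lem:inner}
There are $\varepsilon_0,r_0,B>0$, depending only on $k$, such that $[q^m]P_{r,n}>0$ whenever $r\ge r_0$, $n\ge r/\varepsilon_0$ and $B2^r\le m\le nd_r/2$.
\end{lemma}

We choose parameters in the following order. First we fix a level $\ell\ge3$ for which $d:=d_\ell$ exceeds a large absolute constant. Then we take $\varepsilon_0$ small, and finally $r_0>\ell$ large. The letters $c,C$ and the symbol $O(\cdot)$ stand for \emph{absolute} constants, which may change from line to line. The constants in $C_\ell$ and $O_\ell(\cdot)$ may depend on $k$ and $\ell$. The symbol $o(1)$ refers to $\varepsilon_0\to0$ with $k$ and $\ell$ fixed. Throughout,
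\[
q=e^{-t},\qquad0\le\varepsilon\le\varepsilon_0,\qquad r\le\varepsilon_0n,\qquad\delta=\varepsilon+\frac1n,\qquad N=2^{r-\ell}.
\]
In particular $\delta=o(1)$. Expressions at $t=0$ are defined by continuity.

By Lemma~\ref{lem:facts}(c), $G_\ell$ is a positive multiple of $(1-z)^d$ plus $(1-q)$ times a Laurent polynomial that vanishes to order at least $d-1$ at $(1,1)$. Hence there is $A=A(k,\ell)>0$ such that, for $|z|\le3$ and small $t$,
\begin{equation}\label{eq:seed}
F_\ell(z)=At^{-d}\Big((1-z)^d+O_\ell\big(|t|\,(|1-z|+|t|)^{d-1}\big)\Big).
\end{equation}

The main term at $z=q^n$ is $A\,I(t)^d$, where
\[
I(t)=\frac{1-e^{-tn}}t=\int_0^ne^{-ty}\,dy .
\]
We need three elementary facts:
\begin{gather}
1/\delta\le I(\varepsilon)\le2/\delta,\label{eq:I1}\\
|I(t)/I(\varepsilon)-1|\le1/4\qquad(|t-\varepsilon|\le\delta/10),\label{eq:I2}\\
|I(\varepsilon+\ii\theta)|\le I(\varepsilon)\,(1-c\,\theta^2/\delta^2)\qquad(|\theta|\le10\delta).\label{eq:I3}
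\end{gather}
The first is immediate. For the second, let $Y$ have density proportional to $e^{-\varepsilon y}$ on $[0,n]$. Then $\delta Y\le\varepsilon Y+1$, so $\mathbb E\,e^{\delta Y/10}\le e^{0.1}/0.9<5/4$. For the third, put $u=\varepsilon n/2$ and $v=\theta n/2$. Then
\[
1-\frac{|I(\varepsilon+\ii\theta)|^2}{I(\varepsilon)^2}=\frac{v^2}{u^2+v^2}\left(1-\Big(\frac{u\sin v}{v\sinh u}\Big)^2\right),
\]
and the last factor is at least $c\min(1,u^2+v^2)$. From \eqref{eq:seed}--\eqref{eq:I2} we obtain
\begin{equation}\label{eq:seed2}
F_\ell(q^n)=(1+o(1))\,A\,I(t)^d\qquad(|t-\varepsilon|\le\delta/10).
\end{equation}

\subsection{The iterates have no zeros near the real axis}

Put $f_j(x)=F_j(e^{-tx})$. This function is entire in $x$ and holomorphic for small $t$, including $t=0$. Where $f_j(x)\neq0$, define
\[
s_j(x)=1-\frac{f_j(x-1)f_j(x+1)}{f_j(x)^2}.
\]
Then
\begin{equation}\label{eq:s}
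f_{j+1}(x)=f_j(x)^2s_j(x)e^{tx},\qquad
1-s_{j+1}(x)=(1-s_j(x))^2\,\frac{s_j(x-1)s_j(x+1)}{s_j(x)^2}.
\end{equation}
We say that $f_j$ has \textbf{curvature} $H_j$ on a region if, on that region, $f_j$ has no zeros, $H_j$ is holomorphic, and $s_j=1-e^{-H_j}$. Write $\Delta^2f(x)=f(x-1)-2f(x)+f(x+1)$. By \eqref{eq:s}, the function $f_{j+1}$ then has curvature
\begin{equation}\label{eq:H}
H_{j+1}=2H_j-\Delta^2\log(1-e^{-H_j})
\end{equation}
wherever the right side is defined.

The next lemma is a form of the shrinking-disc argument of \cite[Lemma~3.4]{LM26} and \cite[\S2.2]{XZZ26}. We include the proof because our curvatures need not be real on the real axis.

\begin{lemma}\label{lem:amplify}
There is an absolute constant $K$ with the following property. Suppose that $f_j$ has curvature $H_j$ with $\re H_j\ge\mu$ on $|x-x_0|\le R$, where $0<\mu\le1$ and $\mu R^2\ge K$. Then there is $J\ge j$ such that $H_j,\dots,H_J$ are defined at $x_0$, have real part at least $\mu/2$ there, and $\re H_J(x_0)\ge3$.
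\end{lemma}

\begin{proof}
Let $R_i=(3/4)^iR$. We claim that
\[
\re H_{j+i}\ge2^{i-1}\mu\,\big(1+(8/9)^i\big)\qquad\text{on }|x-x_0|\le R_i,
\]
up to and including the first $i$ with $2^i\mu\ge6$. This implies the lemma.

Assume the claim for some $i$ with $2^i\mu<6$. Then $R_i^2\ge K(9/8)^i/(2^i\mu)\ge K/6$, so $R_{i+1}+1\le\frac78R_i$ if $K$ is large. The function $\log(1-e^{-H_{j+i}})$ has imaginary part in $(-\pi/2,\pi/2)$. By the Borel--Carath\'eodory and Cauchy estimates, on $|x-x_0|\le R_{i+1}$ we have
\[
|\Delta^2\log(1-e^{-H_{j+i}})|\le C/R_i^2\le(C/K)\,2^i\mu\,(8/9)^i .
\]
For $K\ge9C$, equation \eqref{eq:H} gives the claim for $i+1$.
\end{proof}

When $\varepsilon x$ is large, the curvature at level $\ell$ is too small for Lemma~\ref{lem:amplify}. We then follow it in the variable $z=e^{-tx}$ until it has grown. Put $\rho=d/40$ and, for $\varepsilon>0$, let $D'=\{t:|t-\varepsilon|\le\varepsilon/10\}$.

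\begin{lemma}\label{lem:rescale}
For $t\in D'$ and all $j\ge\ell$, the function $F_j$ has no zeros on a disc $|\lambda_jz|\le\rho$, and its curvature there is
\[
H_j=t^2u\,e^{\psi_j(u)},\qquad u=\lambda_jz,\qquad\psi_j(0)=0,\qquad|\psi_j|\le\tfrac1{10}.
\]
Here $\lambda_j$ and $\psi_j$ are holomorphic in $t$, we have $\lambda_j(\varepsilon)>0$, and
\begin{equation}\label{eq:lambda}
|\log(\lambda_\ell/d)|\le\tfrac1{100},\qquad|\log(\lambda_{j+1}/2\lambda_j)|\le\tfrac1{100}.
\end{equation}
On the same disc,
\begin{equation}\label{eq:w}
F_{j+1}(z)=F_j(z)^2\,t^2\lambda_j\,e^{w_j(u)},\qquad w_j(0)=0,\qquad|w_j|\le1.
\end{equation}
\end{lemma}

\begin{proof}
If $w$ is holomorphic with $|w|\le M$ on $|u|\le R$, then for small $t$ Cauchy's estimates give
\begin{equation}\label{eq:second}
|w(qu)-2w(u)+w(u/q)|\le CM|t|^2|u|/R\qquad(|u|\le3R/4).
\end{equation}
By \eqref{eq:seed}, $\log F_\ell(z)$ equals a constant plus $d\log(1-z)+O_\ell(t)$ on $|z|\le3/4$. So
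\[
H_\ell=(1+o(1))\,\frac{d\,t^2z}{(1-z)^2}\qquad(|z|\le1/2).
\]
This has the required form, because $|2\log(1-z)|<0.06$ for $|z|\le1/39$.

Now suppose that $H_j$ has the required form. Then $H_j=o(1)$ on $|u|\le\rho$, uniformly in $j$. Hence $1-e^{-H_j}=t^2u\,e^{w_j(u)}$ with $w_j=\psi_j+o(1)$, which is \eqref{eq:w}. The operator $\Delta^2$ annihilates $\log(t^2u)$, which is linear in $x$. So \eqref{eq:H} and \eqref{eq:second} give
\[
H_{j+1}=2t^2u\,e^{\psi_j(u)+\chi(u)},\qquad|\chi|\le C/\rho\le\tfrac1{100}\qquad(|u|\le3\rho/4).
\]
Put $\lambda_{j+1}=2\lambda_je^{\chi(0)}$. The new disc lies inside $|u|\le0.51\rho$, where $|\psi_j|\le0.051$ by the Schwarz lemma. Therefore $\psi_j+\chi-\chi(0)$ is bounded by $1/10$ on it, as required.
\end{proof}

Let $D=\{t:|t-\varepsilon|\le c_0/n\}$, where $c_0$ is a small absolute constant.

\begin{lemma}\label{lem:nozeros}
Let $t\in D$ and $\ell\le j\le r$. Then $f_j(n)\ne0$ and $|1-s_j(n)|<1$. For $t=\varepsilon$ we have $s_j(n)\ge\delta^2e^{-\varepsilon n}$.
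\end{lemma}

\begin{proof}
Fix an integer $x_0\in[n/2,2n]$. We first find $J(x_0)\ge \ell$ such that
\begin{equation}\label{eq:J}
\re H_j(x_0)\ge c\,d\,\delta^2e^{-\varepsilon x_0}\quad(\ell\le j\le J(x_0)),\qquad\re H_{J(x_0)}(x_0)\ge3 .
\end{equation}

\emph{Case $\varepsilon x_0\le7$.} On a disc $|x-x_0|\le cn$ with $c$ small, the number $tx$ stays close to the interval $[0,7]$. The relative error in \eqref{eq:seed} is then $O_\ell(1/n)$. Taking second differences of the logarithm gives, on the disc of half the radius,
\[
H_\ell(x)=\frac d{x^2}\left(\frac{tx/2}{\sinh(tx/2)}\right)^2+o(n^{-2}).
\]
So $\re H_\ell\ge cd/n^2$ there. Since $d$ is large and $\delta\le15/n$, Lemma~\ref{lem:amplify} yields \eqref{eq:J}.

\emph{Case $\varepsilon x_0>7$.} Now $\delta\le2\varepsilon$, and $D$ lies in the disc concentric with $D'$ of half its radius. Put $u_j=\lambda_j(\varepsilon)e^{-\varepsilon x_0}$, so that $u_\ell<\rho/10$. Let $j_1$ be the first level with $u_{j_1}\ge\rho/10$. By \eqref{eq:lambda}, we have $u_{j_1}\le0.21\rho$ and $j_1-\ell\le2\varepsilon x_0$. Cauchy's estimate and \eqref{eq:lambda} also give
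\[
\left|\log\frac{\lambda_j(t)}{\lambda_j(\varepsilon)}\right|\le C(j-\ell+1)\frac{|t-\varepsilon|}{\varepsilon}\le Cc_0\qquad(\ell\le j\le j_1).
\]
Hence, for these $j$ and for $|x-x_0|\le c/\varepsilon$, the ratio $\lambda_j(t)e^{-tx}/u_j$ is within $1/10$ of $1$. Lemma~\ref{lem:rescale} now shows that $\re H_j\ge c\,\varepsilon^2u_j$ on this disc. At $j=j_1$ the bound is at least $cd\varepsilon^2$. So Lemma~\ref{lem:amplify} applies at level $j_1$, and \eqref{eq:J} follows.

Next we show, by induction on $j$, that for integers $x$ with $|x-n|\le r-j$ we have $f_j(x)\ne0$ and $|1-s_j(x)|<1$, and moreover $|1-s_j(x)|\le e^{-3}$ if $j\ge J(x)$. For $j\le J(x)$ this follows from \eqref{eq:J}. For $j>J(x)$, equation \eqref{eq:s} gives $f_j(x)\neq0$ and
\[
|1-s_j(x)|\le\frac{4e^{-6}}{(1-e^{-3})^2}<e^{-3}.
\]
Finally, for $t=\varepsilon$ the number $s_j(n)$ is real, and the bounds just proved give $s_j(n)\ge\frac12\min(1,cd\delta^2e^{-\varepsilon n})\ge\delta^2e^{-\varepsilon n}$.
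\end{proof}

Write $\Phi_j=P_{j,n}(e^{-\varepsilon})$ and $\Psi_j(t)=\log P_{j,n}(e^{-t})$. By \eqref{eq:seed2}, \eqref{eq:s} and Lemma~\ref{lem:nozeros}, all $\Phi_j$ with $\ell\le j\le r$ are positive, and
\begin{equation}\label{eq:lower}
\Phi_\ell\ge\tfrac12A\delta^{-d},\qquad\Phi_r\ge\Phi_j^{2^{r-j}}\,\delta^{2(2^{r-j}-1)}.
\end{equation}
Put $j_*=\min(r,\ \ell+\lfloor\varepsilon n/4\rfloor)$.

\begin{lemma}\label{lem:derivs}
For $\ell\le j\le r$ and $p=1,2,3$ we have
\[
\Psi_j''(\varepsilon)\ge c\,d\,2^{j-\ell}\delta^{-2},\qquad|\Psi_j^{(p)}(t)|\le C\,d\,2^{j-\ell}\delta^{-p}\qquad\Big(|t-\varepsilon|\le\frac{c_0}{2n}\Big).
\]
If $\varepsilon n>7$ and $j\le j_*$, then $\Psi_j$ is holomorphic and obeys the same upper bounds on $|t-\varepsilon|\le\varepsilon/20$.
\end{lemma}

\begin{proof}
By \eqref{eq:s},
\[
\Psi_j=2^{j-\ell}\Psi_\ell+\sum_{i=\ell}^{j-1}2^{j-1-i}y_i,\qquad y_i(t)=\log s_i(n)+tn .
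\]
For $\Psi_\ell$ the bounds follow from \eqref{eq:I2}, \eqref{eq:I3}, \eqref{eq:seed2} and Cauchy's estimates. We claim that
\[
|y_i^{(p)}|\le C(i-\ell+1)^p\delta^{-p}
\]
on the discs in question. The sum over $i$ then contributes $O(2^{j-\ell}\delta^{-p})$, and the lemma follows because $d$ is large.

On $D$ the imaginary part of $\log s_i(n)$ is bounded, so $|y_i^{(p)}|\le Cn^p$ on the disc of half the radius. This proves the claim when $\varepsilon n\le7$. It also proves it when $i>j_*$, since then $\varepsilon n\le4(i-\ell+1)$.

There remains the case $\varepsilon n>7$ and $i\le j_*$. For all $t\in D'$ we then have
\[
|\lambda_iq^n|\le2d\,(2.1)^{\varepsilon n/4}e^{-0.9\varepsilon n}\le\rho .
\]
So $y_i=\log(t^2\lambda_i)+w_i$ by \eqref{eq:w}. By \eqref{eq:lambda} this differs from a constant by $O(i-\ell+1)$ on $D'$, and Cauchy's estimates give the claim.
\end{proof}

By Taylor's formula there is a small absolute constant $c_1$ such that
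\begin{equation}\label{eq:gauss}
|P_{j,n}(e^{-\varepsilon-\ii\theta})|\le\Phi_j\exp\big(-\tfrac14\Psi_j''(\varepsilon)\theta^2\big)
\end{equation}
for $|\theta|\le c_1/n$. When $\varepsilon n>7$ and $j\le j_*$, this holds for $|\theta|\le c_1\delta$. We define the \textbf{central arc} to be $|\theta|\le\tau$, where $\tau=c_1\delta$ if $\varepsilon n\ge4r$, and $\tau=c_1/n$ otherwise. On it, \eqref{eq:gauss} and the bounds of Lemma~\ref{lem:derivs} hold with $j=r$.

\subsection{The rest of the circle}

Away from the central arc we need only upper bounds.

\begin{lemma}\label{lem:major}
Let $i\ge0$.

\textbf{(a)} Suppose that $f$ is holomorphic with $|f|\le M$ on $|x-n|\le R$, where $R\ge2i$. Then $|(\calL^if)(n)|\le M^{2^i}(C/R^2)^{2^i-1}$, where $(\calL f)(x)=f(x)^2-f(x-1)f(x+1)$.

\textbf{(b)} Suppose that $F$ is holomorphic with $|F|\le M$ on $|z|\le R$, and that $|\re t|\le1$. Then $|T^iF(z)|\le M^{2^i}(C|t|^2/R)^{2^i-1}$ for $|z|\le\frac12Re^{-i|\re t|}$.
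\end{lemma}

\begin{proof}
(a) The function $\phi(v)=f(x+v)f(x-v)$ is even, and $(\calL f)(x)=\phi(0)-\phi(1)$. If $|x-n|\le R-1-\beta$, then $|\phi''|\le2M^2/\beta^2$ on $[0,1]$. Hence $|(\calL f)(x)|\le M^2/\beta^2$. Apply this with $\beta=R2^{-b-2}$ at step $b=0,\dots,i-1$. The radius shrinks by at most $i+R/2\le R$ in total. The factor gained at step $b$ is raised to the power $2^{i-1-b}$, and $\sum_b(b+1)2^{i-1-b}\le4(2^i-1)$. This gives the bound.

(b) Use $\phi(v)=F(ze^v)F(ze^{-v})$, for which $z\,TF(z)=\phi(0)-\phi(t)$. On the circle of radius $R'=Re^{-|\re t|-\beta}$ the same argument gives $|TF|\le|t|^2M^2/(\beta^2R')$. The maximum principle extends this to the disc. Iterate with $\beta=2^{-b-2}$, noting that these numbers sum to less than $\log2$.
\end{proof}

For $t=\varepsilon+\ii\theta$ put $Q(\theta)=|P_{r,n}(e^{-t})|/\Phi_r$. Suppose that $\ell\le j\le r$, that $R\ge2e^{-\varepsilon(n-r)}$, and that $|F_j|\le M$ on $|z|\le R$. Then Lemma~\ref{lem:major}(b) and \eqref{eq:lower} give
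\begin{equation}\label{eq:Q}
Q(\theta)\le\left(\frac M{\Phi_j}\,\max\Big(1,\frac{C|t|^2}{R\delta^2}\Big)\right)^{2^{r-j}}.
\end{equation}

\begin{lemma}\label{lem:minor}
We have $\displaystyle\int_{\tau\le|\theta|\le\pi}Q(\theta)\,d\theta\le C\delta\,e^{-cN/r^2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:seed} there is $\eta=\eta(k,\ell)>0$ such that $|F_\ell(z)|\le A(5/|t|)^d$ for $|z|\le3$ and $|t|\le2\eta$. We may assume that $\varepsilon_0$ is much smaller than $\eta$. We bound $Q$ on five ranges.

\emph{1) $\eta\le|\theta|\le\pi$.} Suppose first that $q$ is at distance at least $\delta/4$ from the poles of $g_\ell$. Since $\ell\ge3$, Lemma~\ref{lem:facts}(b) gives $|F_\ell(z)|\le C_\ell\delta^{4-d}$ on $|z|\le200$. By Lemma~\ref{lem:major}(b),
\[
|P_{r,n}(q)|\le(C_\ell\delta^{4-d})^N .
\]
If instead $q$ is within $\delta/4$ of a pole, then $\varepsilon<1/n$. The same argument applies on the circle of radius $\delta/4$ about that pole, where $|\re t|\le1/n$. As $P_{r,n}$ is a Laurent polynomial, the bound holds inside this circle as well. By \eqref{eq:lower}, $Q\le(C_\ell\delta^2)^N\le\delta^N$.

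\emph{2) $10\delta\le|\theta|\le\eta$.} Use \eqref{eq:Q} with $j=\ell$ and $R=3$. Since $d$ is large,
\[
Q\le\big(C(5\delta/|t|)^d\,|t|^2/\delta^2\big)^N\le(\delta/|\theta|)^N .
\]

\emph{3) $\tau\le|\theta|\le10\delta$ and $\varepsilon n\le d^{1/4}$.} Put $R=1/(d\delta)$. Then $R\ge2r$, because $r/n=o(1)$. Also $\theta^2/\delta^2\ge c/\sqrt d$. For $|x-n|\le R$, inequalities \eqref{eq:I1} and \eqref{eq:I3} give
\[
\frac{|1-e^{-tx}|}{|t|}\le|I(t)|+2R\le I(\varepsilon)\Big(1-\frac c{\sqrt d}+\frac2d\Big).
\]
By \eqref{eq:seed} and \eqref{eq:seed2}, it follows that $|f_\ell|\le\Phi_\ell\,e^{-c\sqrt d}$ on this disc. We have $P_{r,n}=q^{-(N-1)n}(\calL^{r-\ell}f_\ell)(n)$. So Lemma~\ref{lem:major}(a) and \eqref{eq:lower} give
\[
Q\le\big(Cd^2\exp(d^{1/4}-c\sqrt d\,)\big)^N\le2^{-N}.
\]

\emph{4) $c_1\delta\le|\theta|\le10\delta$ and $\varepsilon n>d^{1/4}$.} Now \eqref{eq:Q} applies with $j=\ell$ and $R=1/d$. By \eqref{eq:seed} we may take $M=3A|t|^{-d}$, while $\Phi_\ell\ge\frac12A\varepsilon^{-d}$. Therefore
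\[
Q\le\big(Cd\,(1+c_1^2)^{-d/2}\big)^N\le2^{-N}.
\]

\emph{5) $c_1/n\le|\theta|\le c_1\delta$ and $d^{1/4}<\varepsilon n<4r$.} Here $t\in D'$. We use \eqref{eq:Q} with $j=j_*$ and $R=2e^{-\varepsilon n/2}$. If $j_*=r$, then \eqref{eq:gauss} already gives $Q\le e^{-cN/r^2}$. So assume that $j=\ell+\lfloor\varepsilon n/4\rfloor$.

The disc $|z|\le R$ lies inside the discs of Lemma~\ref{lem:rescale} at the levels $\ell,\dots,j$. Iterating \eqref{eq:w} and using the Schwarz lemma for each $w_i$, we find that on this disc
\[
\left|\log\frac{F_j(z)}{F_j(0)}\right|\le Cd\,2^{j-\ell}R+\sum_{i=\ell}^{j-1}2^{j-1-i}\,\frac{|\lambda_i|R}\rho\le Cd\,(2.1)^{j-\ell}R\le Cd\,e^{-0.3\varepsilon n}\le1 .
\]
So we may take $M=e^2|F_j(q^n)|$. By \eqref{eq:gauss} and Lemma~\ref{lem:derivs}, the expression raised to the power $2^{r-j}$ in \eqref{eq:Q} is at most
\[
C\exp\Big(\frac{\varepsilon n}2-\frac{c\,2^{j-\ell}}{(\varepsilon n)^2}\Big).
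\]
The negative term dominates, since $2^{j-\ell}\ge2^{\varepsilon n/4-1}$ and $\varepsilon n$ is large. Hence $Q\le e^{-cN/(\varepsilon n)^2}\le e^{-cN/(16r^2)}$.

These ranges cover $\tau\le|\theta|\le\pi$, and integrating the five bounds proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Lemma~\ref{lem:inner}]
The function $-\Psi_r'(\varepsilon)$ is real and continuous on $[0,\varepsilon_0]$. It equals $nd_r/2$ at $\varepsilon=0$, by Lemma~\ref{lem:facts}(a). At $\varepsilon=\varepsilon_0$ it is at most $CdN/\varepsilon_0$, by Lemma~\ref{lem:derivs}. Take $B=Cd/\varepsilon_0$. Then each integer $m$ with $B2^r\le m\le nd_r/2$ equals $-\Psi_r'(\varepsilon)$ for some $\varepsilon\in[0,\varepsilon_0]$. For this $\varepsilon$, Cauchy's formula reads
\[
[q^m]P_{r,n}=\frac{e^{\varepsilon m}\Phi_r}{2\pi}\int_{-\pi}^{\pi}\frac{P_{r,n}(e^{-\varepsilon-\ii\theta})}{\Phi_r}\,e^{\ii m\theta}\,d\theta .
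\]

Let $V=\Psi_r''(\varepsilon)$, so that $cdN\le V\delta^2\le CdN$. On the central arc the integrand equals
\[
\exp\big(-V\theta^2/2+O(V|\theta|^3/\delta)\big),
\]
and its modulus is at most $e^{-V\theta^2/4}$. Both $\delta\sqrt V$ and $\tau\sqrt V$ are at least $c\sqrt N/r$. Substituting $\theta=v/\sqrt V$, we see that the integral over the central arc is asymptotic to $\sqrt{2\pi/V}$ as $r\to\infty$, uniformly in $n$ and $\varepsilon$.

By Lemma~\ref{lem:minor}, the rest of the integral has modulus at most $C\sqrt{dN}\,e^{-cN/r^2}/\sqrt V$. This is negligible as $r\to\infty$, because $N=2^{r-\ell}$. The coefficient is real, so it is positive for $r\ge r_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:formula}(a) and Lemma~\ref{lem:facts}(a), it suffices to show that $[q^m]P_{r,n}\ge0$ for $m\le nd_r/2$. Take $\varepsilon_0$, $r_0$ and $B$ from Lemma~\ref{lem:inner}. Suppose that $r\ge r_0$ and $n\ge r\max(1/\varepsilon_0,C(k,B))$. Then Lemma~\ref{lem:outer} covers $m\le B2^r$, and Lemma~\ref{lem:inner} covers the remaining $m$. The finitely many $r<r_0$ are covered by Lemma~\ref{lem:fixed}, after enlarging $C_k$.
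\end{proof}

\section{Connections to other works and future directions}\label{sec:connect}

Several of our tools come from the study of numerical sequences. The fact that a sufficiently small ratio $b_{n-1}b_{n+1}/b_n^2$ stays small under $\calL$ is due to Craven and Csordas~\cite{CC02} and McNamara and Sagan~\cite{MS10}. The curvature recurrence \eqref{eq:H}, its analysis on shrinking discs, and the use of a stopping level that depends on the position appear in \cite{LM26,XZZ26}. Our last step follows the saddle-point treatment of high powers of a polynomial, as in Odlyzko and Richmond~\cite{OR85}. The additional ingredients needed for coefficients are Theorem~\ref{thm:formula}(b), the rescaling of Lemma~\ref{lem:rescale}, and the bounds on the whole circle in Lemma~\ref{lem:minor}.

Lemma~\ref{lem:fixed} is a coefficientwise counterpart of results on eventual $r$-fold log-concavity, such as that of Hou and Zhang~\cite{HZ19} for the partition function. Theorem~\ref{thm:main} adds that the starting position grows only linearly in $r$, although the expressions involved have degree $2^r$ in the original entries. We have not tried to estimate $C_k$, and it would be interesting to know whether it can be bounded independently of $k$.

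The main open case of Conjecture~\ref{conj} is $n<C_kr$. There our two methods no longer meet. Lemma~\ref{lem:outer} needs the shift by $q^n$ to outweigh the growth of $W_r$, while the analytic estimates need $q$ close to $1$ and $r$ small compared with $n$. A natural next step, which the conjecture implies, would be to extend the theorem of Br\"and\'en and Chasse from $q=1$ to every real $q>0$.

\begin{thebibliography}{XZZ26}

\bibitem[BM04]{BM04} G.~Boros and V.~Moll, \emph{Irresistible Integrals}, Cambridge University Press, 2004.

\bibitem[Br11]{Br11} P.~Br\"and\'en, \emph{Iterated sequences and the geometry of zeros}, J. Reine Angew. Math. \textbf{658} (2011), 115--131.

\bibitem[BC15]{BC15} P.~Br\"and\'en and M.~Chasse, \emph{Infinite log-concavity for polynomial P\'olya frequency sequences}, Proc. Amer. Math. Soc. \textbf{143} (2015); arXiv:1405.6378.

\bibitem[CC02]{CC02} T.~Craven and G.~Csordas, \emph{Iterated Laguerre and Tur\'an inequalities}, J. Inequal. Pure Appl. Math. \textbf{3} (2002), Article 39.

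\bibitem[FK01]{FK01} M.~Fulmek and M.~Kleber, \emph{Bijective proofs for Schur function identities which imply Dodgson's condensation formula and Pl\"ucker relations}, Electron. J. Combin. \textbf{8} (2001), R16.

\bibitem[HZ19]{HZ19} Q.-H.~Hou and Z.-R.~Zhang, \emph{$r$-log-concavity of partition functions}, Ramanujan J. \textbf{48} (2019), 117--129.

\bibitem[LM26]{LM26} Y.~Liu and J.~Mao, \emph{Infinite log-concavity of the Taylor coefficients of the Riemann xi-function}, arXiv:2610.04972.

\bibitem[MS10]{MS10} P.~R.~W. McNamara and B.~E. Sagan, \emph{Infinite log-concavity: developments and conjectures}, Adv. in Appl. Math. \textbf{44} (2010), 1--15; arXiv:0808.1065.

\bibitem[OR85]{OR85} A.~M. Odlyzko and L.~B. Richmond, \emph{On the unimodality of high convolutions of discrete distributions}, Ann. Probab. \textbf{13} (1985), 299--306.

\bibitem[St99]{St99} R.~P. Stanley, \emph{Enumerative Combinatorics, Vol.~2}, Cambridge University Press, 1999.

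\bibitem[XZZ26]{XZZ26} M.~H.~Y. Xie, C.~X.~T. Zhang and P.~B. Zhang, \emph{A unified approach to infinite log-concavity of combinatorial sequences}, arXiv:2610.12237.

\end{thebibliography}

\end{document}
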